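# Sharp Hausdorff Bounds for Non-Local Canonical Nonlinearity in Substitutional Alloys

Claude

*Autonomous unpublished manuscript*

## Abstract

For substitutional alloys at fixed composition, the canonical average is a nonlinear map from interactions to equilibrium structure. The non-local part of this "canonical nonlinearity" is a Kullback–Leibler divergence $D^{\rm ns}_{\rm KL}$. From simulations of five fcc systems, Yuge and Nishihara proposed that the average of $(D^{\rm ns}_{\rm KL})^{1/2}$ is proportional to a normalized Hausdorff distance between the configurational polyhedron and its bounding rectangle. We prove a two-sided law of this type for any two structural degrees of freedom, on any lattice and at any composition, when the average is weighted by the susceptibility. Its error terms are explicit and uniform in system size, and its asymptotic slopes are optimal. If the divergence is capped at one bit, the slope for wide averaging windows always lies between 0.65 and 0.84. We also obtain the limiting slope exactly from the edges of the polyhedron. Finally, we show that the weight cannot be dropped. For the fourth and sixth neighbor pairs of equiatomic fcc the Hausdorff distance is zero, yet the unweighted average stays positive in the thermodynamic limit and diverges as the window grows.

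## I. Introduction

In a substitutional alloy of fixed composition, the equilibrium value of a structural degree of freedom (SDF) $q_a$ is

$$\langle q_a\rangle_Z=Z^{-1}\sum_i q_a^{(i)}\exp(-\beta U^{(i)}).\tag{1}$$

Once $U$ is expanded in the generalized Ising basis [1], Eq. (1) defines a map $\phi$ from interactions to equilibrium structure. Its departure from linearity is called canonical nonlinearity (CN). Yuge introduced two measures of CN: a vector field, the anharmonicity in the SDFs (ASDF) [2], and a Kullback–Leibler (KL) divergence [3]. The latter has a non-local part $D^{\rm ns}_{\rm KL}$, which arises from nonseparability of the SDFs.

Yuge and Nishihara [4] simulated five sets of two pair correlations on an 864-atom equiatomic fcc cell. They found

$$\Big\langle\sqrt{D^{\rm ns}_{\rm KL}}\Big\rangle\simeq M\,\frac{R_{\rm H}V_{\rm CP}}{\sqrt{V_{\rm CP0}}}.\tag{2}$$

Here CP is the configurational polyhedron, CP0 is its bounding rectangle, $V$ denotes area, $R_{\rm H}$ is the Euclidean Hausdorff distance between CP0 and CP, and $M$ is fitted. Later work bounded $D^{\rm ns}_{\rm KL}$ from above by thermodynamic functions [5], correlated a related divergence with an effective Hausdorff distance in a nine-state model [6], and isolated the part of CN caused by discretization [7]. To our knowledge, no inequality between $D^{\rm ns}_{\rm KL}$ and the shape of the CP has been proved, and the range of validity of Eq. (2) is unknown.

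A Gaussian approximation cannot settle the question, because the average runs through phase transitions and nearly frozen states. Moreover, without control of the marginals, a correlation coefficient gives no lower bound on mutual information [8].

We overcome this difficulty by integrating the response of a quantile-weighted mean instead of the ordinary mean. This yields a two-sided Hausdorff law for a susceptibility-weighted average (Result 1). We then find its exact limiting slope (Result 2), and show that the unweighted relation (2) fails as a general law on fcc itself (Result 3). All results are analytic.

## II. Concepts and Discussions

### A. Brief Concepts for Nonseparability and Its Average

Consider a finite system with two SDFs $q_1,q_2$. Let $g$ be its configurational density of states (CDOS), normalized to one, with invertible covariance matrix $\Gamma$. The ASDF is

$$\mathbf A(\mathbf Q)=\{\phi\circ(-\beta\Gamma)^{-1}\}(\mathbf Q)-\mathbf Q ,\tag{3}$$

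and is defined for every $\mathbf Q\in\mathbb R^2$. Let $B_a$ be the number of figures over which $q_a$ is averaged, and put $S_a=B_aq_a$. The canonical distribution attached to $\mathbf Q$ is

$$g^{\mathbf K}(\mathbf S)=g(\mathbf S)\,e^{\mathbf K\cdot\mathbf S-\Psi(\mathbf K)},\qquad B_aK_a=(\Gamma^{-1}\mathbf Q)_a,\tag{4}$$

with $\Psi(\mathbf 0)=0$. We write $D=D^{\rm ns}_{\rm KL}$ for the KL divergence of $g^{\mathbf K}$ from the product of its marginals. This is the mutual information of $S_1$ and $S_2$. Hence $D\le\ln n$, where $n$ is the number of values of $S_1$.

We denote by $\langle\cdot\rangle$ the uniform average over the window $W=\{|K_1|,|K_2|\le\Lambda\}$. It is also uniform in $\mathbf Q$. For pair correlations on $N$ sites at equiatomic composition, CDOS averages of two and four distinct spins are $O(N^{-1})$ and $O(N^{-2})$. The CDOS covariance of $S_a$ and $S_b$ is then $B_a\delta_{ab}+O(1)$, so that $\mathbf K=\mathbf Q+O(|\mathbf Q|/N)$.

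**The weight.** Let $\mathrm E$ denote expectation under $g^{\mathbf K}$, $\Delta_a$ the standard deviation of $S_a$, and $\rho$ the correlation coefficient. Let $w_a$ be the length of the range of $S_a$, labeled so that $w_1\le w_2$, and put $w=\sqrt{w_1w_2}=\sqrt{B_1B_2V_{\rm CP0}}$. With $\partial_a=\partial/\partial K_a$ we have $\partial_a\mathrm ES_a=\Delta_a^2$, and therefore

$$\int_{-\infty}^{\infty}\Delta_a^2\,dK_a\le w_a.\tag{5}$$

The geometric mean of the two susceptibilities is

$$\chi=\frac{\Delta_1\Delta_2}{\sqrt{B_1B_2}}=\sqrt{\partial_1(Q_1+A_1)\;\partial_2(Q_2+A_2)}.\tag{6}$$

It is determined by the ASDF, and it equals one for a linear system with $\mathbf K=\mathbf Q$. Put $d\mu=\Delta_1\Delta_2\,d^2K/(2\Lambda w)$. By Eq. (5) and the Cauchy–Schwarz inequality, $\mu(W)\le1$. For $\lambda\ge\ln2$ we study

$$\mathcal N_\lambda=\int_W\sqrt{\min(D,\lambda)}\;d\mu=\frac{2\Lambda}{\sqrt{V_{\rm CP0}}}\Big\langle\chi\sqrt{\min(D,\lambda)}\Big\rangle.\tag{7}$$

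The choice $\lambda=\ln n$ leaves $D$ uncapped.

**The distance.** In the coordinates $\mathbf S$, let $d_j$ be the $\ell^1$ distance from corner $j$ of CP0 to the CP, and define

$$\kappa=\frac1{2w}\sum_{j=1}^4d_j .$$

The distance to a convex set is a convex function, so $R_{\rm H}$ is attained at a corner. Comparing norms, with $B=\max(B_1,B_2)/\min(B_1,B_2)$, gives

$$\frac1{2\sqrt B}\,\frac{R_{\rm H}}{\sqrt{V_{\rm CP0}}}\le\kappa\le2\sqrt{B+B^{-1}}\;\frac{R_{\rm H}}{\sqrt{V_{\rm CP0}}}.\tag{8}$$

Thus $\kappa$ is equivalent to the normalized Hausdorff distance of Ref. [4], but counts all four corners.

### B. Results and Discussions

#### 1. Two-sided Hausdorff law

Let $h(p)=-p\ln p-(1-p)\ln(1-p)$, and put

$$\eta=\int_0^1\sqrt{h(p)}\,dp .$$

From $h(p)\ge4\ln2\;p(1-p)$ and $\int_0^1h=1/2$ we get $0.65<\pi\sqrt{\ln2}/4\le\eta\le1/\sqrt2$.

Let $s=-\ln\min g$, with the minimum taken over the support of $g$. Define

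$$\varepsilon=\frac{s}{\Lambda w},\qquad \nu=\frac1{\sqrt{\Lambda w}},\qquad \xi=4\varepsilon\Big[1+\ln\Big(1+\frac2\varepsilon\Big)\Big],$$

$$\kappa_\Lambda=\frac12\sum_{j}\max\Big(\frac{d_j}{w}-2\varepsilon-\nu,\;0\Big)\ \ge\ \kappa-4\varepsilon-2\nu .\tag{9}$$

**Result 1.** *For every finite system, every $\Lambda>0$ and every $\lambda\ge\ln2$,*

$$\max\Big\{\frac{\kappa_\Lambda}{\sqrt6},\ \ \eta\,\kappa_\Lambda-4\xi^{1/5}\Big\}\ \le\ \mathcal N_\lambda\ \le\ \sqrt\lambda\,(\kappa+2\varepsilon+\xi).\tag{10}$$

For pair correlations in a binary alloy, $s\le N\ln2$ and $w$ is of order $N$. Hence $\varepsilon=O(1/\Lambda)$ uniformly in $N$, and

$$0.65\,\kappa-o(1)\le\mathcal N_{\ln2}\le0.84\,\kappa+o(1)\qquad(\Lambda\to\infty),\tag{11}$$

again uniformly in $N$. Without the cap, the lower bounds are unchanged and the upper slope is $\sqrt{\ln n}=O(\sqrt{\ln N})$. The area $V_{\rm CP}$ does not enter.

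The bound $\mu(W)\le1$ and the Cauchy–Schwarz inequality give, respectively,

$$\frac{\langle\chi\sqrt D\rangle}{\langle\chi\rangle}\ge\frac{\kappa_\Lambda}{\sqrt6},\qquad\langle D\rangle\ge\frac{V_{\rm CP0}\,\kappa_\Lambda^2}{24\Lambda^2\langle\chi^2\rangle}.\tag{12}$$

These bounds are already nontrivial for a system of Ref. [4], namely the second and eighth nearest-neighbor (2NN–8NN) pairs on the 864-atom cell. These pairs are first and second neighbors on six-site rings along the cubic axes. On each ring, $q_{\rm 8NN}\ge2|q_{\rm 2NN}|-1$ and $q_{\rm 8NN}\ge-1/3$.

The resulting trapezoid has vertices $(\pm1,1)$ and $(\pm1/3,-1/3)$. To realize them, take on each simple cubic sublattice a product over the three axes of the ring pattern $++++++$ or $+++---$, or of its staggered version. Reversing two of the four sublattices makes the state equiatomic.

Hence $w=\sqrt{24}\,N$, two corners have $d_j=2N$, and the other two have $d_j=0$. At $\Lambda=1$, Eq. (12) gives $\langle\chi\sqrt D\rangle/\langle\chi\rangle>0.044$.

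#### 2. Derivation of the law

Reversing the sign of $S_1$ or $S_2$ preserves $D,\Delta_a,|\rho|,w$ and $s$. It therefore suffices to treat the quadrant $K_1,K_2\ge0$ and to add four contributions. Let $d$ be the distance for the corner $(\max S_1,\max S_2)$.

*Step 1: the corner distance as a free-energy difference.* Put $\Psi_\infty(\mathbf K)=\max_{\mathbf S}\mathbf K\cdot\mathbf S$. Then $\Psi_\infty-s\le\Psi\le\Psi_\infty$, and $d=\Psi_\infty(1,0)+\Psi_\infty(0,1)-\Psi_\infty(1,1)$. Define

$$\Xi(\delta)=\Psi(\delta,0)+\Psi(0,\delta)-\Psi(\delta,\delta)=-\int_{[0,\delta]^2}\rho\,\Delta_1\Delta_2\,d^2K.$$

It follows that

$$\Lambda d-2s\le\Xi(\Lambda)\le\Lambda d+s.\tag{13}$$

*Step 2: a quantile-weighted mean.* Let $u\ge0$ be continuous on $[0,1]$, with $\int u=1$ and $\int u^2\le6/5$. At each $\mathbf K$, let $F(x)$ be the probability that $S_1>x$, and put

$$G(x)=\int_{\min S_1}^xu(F(y))\,dy .$$

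We claim that, for every $\delta>0$,

$$\int_{[0,\delta]^2}\big|\mathrm{Cov}(G(S_1),S_2)\big|\,d^2K\ \ge\ |\Xi(\delta)|-\sqrt{\delta w}.\tag{14}$$

Let $x(p)$ be the decreasing quantile function of $S_1$, and consider the L-functional [9]

$$m(\mathbf K)=\int_0^1u(p)\,x(p)\,dp=\min S_1+\int_{\min S_1}^{\max S_1}\!dy\int_0^{F(y)}\!u(p)\,dp .$$

Since $\partial_2F(y)=\mathrm{Cov}(1_{S_1>y},S_2)$, the second form gives $\partial_2m=\mathrm{Cov}(G(S_1),S_2)$. The first form gives

$$|m-\partial_1\Psi|=\Big|\int_0^1(u-1)\,(x(p)-\mathrm ES_1)\,dp\Big|\le\frac{\Delta_1}{\sqrt5}.$$

The integral of $\partial_2m$ over the square equals $\int_0^\delta[m(K_1,\delta)-m(K_1,0)]\,dK_1$. Replacing $m$ by $\partial_1\Psi$ turns this into $-\Xi(\delta)$. By Eq. (5), $\int_0^\delta\Delta_1\,dK_1\le\sqrt{\delta w_1}$, so the replacement costs at most $2\sqrt{\delta w_1/5}\le\sqrt{\delta w}$. This proves Eq. (14).

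*Step 3: the slope $1/\sqrt6$.* Take $u=6p(1-p)$, for which $\int u^2=6/5$. The range of $G$ has length

$$r=6\int F(1-F)\,dx=6\int_0^1(1-2p)\,(x(p)-\mathrm ES_1)\,dp\le2\sqrt3\,\Delta_1 .$$

The last step is the Cauchy–Schwarz inequality, as in Plackett's bound [10].

Let $D_y$ be the KL divergence of the law of $S_1$ given $S_2=y$ from the law of $S_1$. Its mean over $y$ is $D$. Pinsker's inequality [11] gives $|\mathrm E(G\,|\,S_2=y)-\mathrm EG|\le r\sqrt{D_y/2}$. Hence $|\mathrm{Cov}(G,S_2)|\le r\Delta_2\sqrt{D/2}$. We also have $|\mathrm{Cov}(G,S_2)|\le r\Delta_2/2$. Together these give

$$|\mathrm{Cov}(G(S_1),S_2)|\le\sqrt6\,\Delta_1\Delta_2\sqrt{\min(D,1/2)}.\tag{15}$$

Bounds of this kind are known for sub-Gaussian variables [12]. Passing to $G$ removes the need for that hypothesis. Since $\lambda>1/2$, Eqs. (13)–(15) give $\mathcal N_\lambda\ge\kappa_\Lambda/\sqrt6$.

*Step 4: the upper bound.* Put $J=(1+\rho)\Delta_1\Delta_2$. In the positive quadrant, $\mathrm{Var}(\mathbf K\cdot\mathbf S)\ge2K_1K_2J$. Along any ray $\mathbf K=k(\cos\varphi,\sin\varphi)$,

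$$\int_0^\infty\mathrm{Var}(\mathbf K\cdot\mathbf S)\frac{dk}k=\int_0^\infty k\,\partial_k^2\Psi\,dk=\lim_{k\to\infty}D_{\rm KL}(g^{\mathbf K}:g)\le s.$$

Let $0<\gamma<1$. The sector $\gamma^2\le\tan\varphi\le\gamma^{-2}$ contributes to $\int J\,d^2K$ at most

$$s\int\frac{d\varphi}{2\sin\varphi\cos\varphi}=2s\ln\frac1\gamma .$$

The rest of $[0,\Lambda]^2$ lies in two strips of size $\Lambda\times\gamma^2\Lambda$. Since $J\le2\Delta_1\Delta_2$, Eq. (5) and the Cauchy–Schwarz inequality bound the contribution of each strip by $2\gamma\Lambda w$. Choosing $\gamma=(1+2/\varepsilon)^{-1}$, we obtain

$$\int_{[0,\Lambda]^2}J\,d^2K\le2s\,[1+\ln(1+2/\varepsilon)].$$

Now $(1-|\rho|)\Delta_1\Delta_2\le J$, and on this square $\int\Delta_1\Delta_2=\int J+\Xi(\Lambda)$. Summing over quadrants and using Eq. (13),

$$\int_W(1-|\rho|)\,d\mu\le\xi,\qquad\mu(W)\le\kappa+2\varepsilon+\xi.\tag{16}$$

The second inequality proves the upper bound in Eq. (10).

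*Step 5: the slope $\eta$.* Take $u=\sqrt h/\eta$, for which $\int u^2=1/(2\eta^2)<6/5$. With $t=1-|\rho|$, we claim

$$\eta\,|\mathrm{Cov}(G(S_1),S_2)|\le\Delta_1\Delta_2\Big[\sqrt{\min(D,\ln2)}+4t^{1/5}\Big].\tag{17}$$

Let $X$ and $Y$ be the standardized versions of $S_1$ and $\pm S_2$, with the sign chosen so that $\mathrm E(X-Y)^2=2t$. Regard $F$ and $\tilde G=\eta G/\Delta_1$ as functions of the standardized variable. Then $\tilde G'=\sqrt{h(F)}\le\sqrt{\ln2}$, so $\mathrm{Var}\,\tilde G\le\ln2$. Writing $Y=X+(Y-X)$, we get

$$|\mathrm{Cov}(\tilde G,Y)|\le\int\sqrt{h(F(x))}\,\zeta(x)\,dx+\sqrt{2t\ln2},\qquad\zeta(x)=\mathrm E[X1_{X>x}].$$

The function $\zeta$ is the zero-bias density [13]. It integrates to $\mathrm EX^2=1$ and satisfies $0\le\zeta\le\mathrm E|X|/2\le1/2$.

Let $f(x)$ be the probability that $1_{X>x}\ne1_{Y>x}$. Then $\int f\,dx=\mathrm E|X-Y|\le\sqrt{2t}$, so $\int f\zeta\,dx\le\sqrt{t/2}$. Data processing and Fano's inequality [11], applied to these two indicators, give

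$$h(F(x))\le\min(D,\ln2)+h(f(x)).$$

Finally, $h(f)\le f(1-\ln f)\le5f^{4/5}$. Jensen's inequality then gives $\int\sqrt{h(f)}\,\zeta\,dx\le\sqrt5\,(t/2)^{1/5}$. For $t\le1$ the two error terms sum to at most $4t^{1/5}$, which proves Eq. (17).

By Eq. (16), Hölder's inequality and $\mu(W)\le1$, we have $\int t^{1/5}d\mu\le\xi^{1/5}$. Equations (13), (14) and (17) now give $\eta\kappa_\Lambda\le\mathcal N_\lambda+4\xi^{1/5}$. This completes the proof of Result 1. ∎

#### 3. Exact slope from the edges of the polyhedron

Let $e=(e_1,e_2)$ be an edge vector of the CP in the coordinates $\mathbf S$, and let $x\in[0,1]$ be the affine coordinate along that edge. Restrict $g$ to the edge, multiply by $e^{\tau x}$, and normalize. Denote the entropy of this distribution by $H_e$ and its mean by $\bar x$. The mean increases from 0 to 1 with $\tau$. We call the edge oblique if $e_1e_2\ne0$.

**Result 2.** *For a fixed system, with sums over oblique edges,*

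$$\kappa=\frac1{2w}\sum_e\min(|e_1|,|e_2|),\tag{18}$$

$$\lim_{\Lambda\to\infty}\mathcal N_\lambda=\frac1{2w}\sum_e\min(|e_1|,|e_2|)\,\eta_e,\qquad\eta_e=\int_0^1\sqrt{\min(H_e,\lambda)}\,d\bar x,\tag{19}$$

$$\lim_{\Lambda\to\infty}4\Lambda\big\langle\sqrt D\big\rangle=\sum_e\frac1{\max(|e_1|,|e_2|)}\int_{-\infty}^\infty\sqrt{H_e}\,d\tau.\tag{20}$$

*Moreover $\eta\le\eta_e\le\sqrt\lambda$. Over all finite CDOS, neither of the slopes $\eta$ and $\sqrt\lambda$ in Eq. (10) can be improved.*

The limiting slope is thus an average of the edge quantities $\eta_e$. In the unweighted average (20), by contrast, an edge enters through its inverse length.

To prove Eq. (18), follow the chain of oblique edges facing one corner, starting from the side of CP0 on which $S_1$ is extremal. The $\ell^1$ distance to the corner starts at $\sum|e_2|$ and changes by $|e_1|-|e_2|$ along each edge. By convexity the negative changes come first. The minimum is therefore $\sum\min(|e_1|,|e_2|)$.

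For the limits, let $r(\mathbf K)$ be the distance from $\mathbf K$ to the union of the outward normal rays of the edges. The role of this normal fan in limits of exponential families is well known [14]. If $\mathbf K$ lies in the normal cone of a vertex $\mathbf v$, so does the disc of radius $r(\mathbf K)$ around $\mathbf K$. Hence

$$\mathbf K\cdot(\mathbf v-\mathbf S)\ge r(\mathbf K)\,|\mathbf v-\mathbf S|$$

on the support of $g$. The probability that $\mathbf S\ne\mathbf v$ therefore decays exponentially in $r(\mathbf K)$, and so do $\Delta_1\Delta_2$ and $D$.

Assign each $\mathbf K$ to its nearest ray, with unit direction $\mathbf n$ and edge $e$. Write $\mathbf K=\Lambda t\,\mathbf n+\tau e/|e|^2$ with $t>0$. Then $r(\mathbf K)=|\tau|/|e|$ and $d^2K=\Lambda\,dt\,d\tau/|e|$. At fixed $(t,\tau)$, as $\Lambda\to\infty$:

- the window condition becomes $t<|e|/\max(|e_1|,|e_2|)$;
- $g^{\mathbf K}$ tends to the edge distribution, so $\Delta_1\Delta_2\to|e_1e_2|\,d\bar x/d\tau$;
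- $D\to H_e$ on an oblique edge, where $S_1$ and $S_2$ determine each other, and $D\to0$ on any other edge.

Dominated convergence gives Eqs. (19) and (20).

Next, let $0=x_0<\dots<x_l=1$ be the support points on an edge, and let $F_i$ be the probability that $x>x_i$. For $i<l$, $F_i$ increases from 0 to 1 with $\tau$, and $\min(H_e,\lambda)\ge h(F_i)$. Since $d\bar x=\sum_i(x_{i+1}-x_i)\,dF_i$,

$$\eta_e\ge\sum_{i<l}(x_{i+1}-x_i)\int_0^1\sqrt{h(F_i)}\,dF_i=\eta.$$

Equality holds if the edge carries only its endpoints, as for a CDOS supported on the three vertices of a right triangle with legs along the axes.

If the hypotenuse instead carries $n$ equally spaced points of equal weight, then $H_e\ge\ln n-|\tau|$. As $n\to\infty$, $\bar x(\tau)$ converges to a continuous function increasing from 0 to 1. Hence $\eta_e/\sqrt\lambda\to1$, both for fixed $\lambda$ and for $\lambda=\ln n$. ∎

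#### 4. Unweighted average for fcc-based equiatomic alloys

Take the periodic $L\times L\times L$ fcc cell with $L$ even, $N=4L^3$, and spins $\sigma_i=\pm1$ summing to zero. Let $q_1,q_2$ be the pair correlations of two distinct neighbor shells, with coordination numbers $z_1,z_2$. Put $z=z_1+z_2\ge12$. Pairs in either shell are called bonds. Constants $c,C>0$ depend only on the shells, unless a subscript indicates otherwise.

**Result 3.**

*(i) For the 4NN–6NN pairs, $R_{\rm H}=0$ for every even $L\ge4$, including the 864-atom cell.*

*(ii) For any two shells and any $\Lambda>0$, $\ \liminf_{L\to\infty}\langle\sqrt D\rangle>0$.*

*(iii) For any two shells and all sufficiently large $\Lambda$,*

$$\liminf_{L\to\infty}\big\langle\sqrt D\big\rangle\ge\frac1{200}\sqrt{\frac{z\Lambda}3-C}.\tag{21}$$

For the 4NN–6NN pairs, Eq. (2) therefore predicts zero for a quantity that is positive and can be arbitrarily large. This does not conflict with the five cases simulated in Ref. [4], but it rules out Eq. (2) as a general law. Comparison with Eq. (20) also shows that the limits $L\to\infty$ and $\Lambda\to\infty$ do not commute for the unweighted average. Equation (11) holds in either order.

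**Derivation of (i).** Both shells act within the four simple cubic sublattices, as the vectors of type $(1,1,0)$ and $(1,1,1)$. The 4NN bonds are covered evenly by triangles, so $q_{\rm 4NN}\ge-1/3$.

On each sublattice take $\sigma_{\mathbf x}=\pm(-1)^{\mathbf k\cdot\mathbf x}$, using the plus sign on two sublattices and the minus sign on the other two. These states are equiatomic. For $\mathbf k=(0,0,0),(1,0,0),(1,1,0),(1,1,1)$ they give

$$(q_{\rm 4NN},q_{\rm 6NN})=(1,1),\ (-\tfrac13,-1),\ (-\tfrac13,1),\ (1,-1).$$

The CP is therefore the rectangle $[-\frac13,1]\times[-1,1]$. ∎

For (ii) and (iii), let $P$ be the Ising measure with couplings $\mathbf K$ and no constraint on composition. Let $\Psi^*$ be its log-partition function, normalized by $\Psi^*(\mathbf 0)=0$.

Deleting $O(L^2)$ bonds splits the cell into two identical independent halves. Their magnetizations are symmetric and take at most $N$ values, so they cancel with probability at least $1/N$. Restoring the bonds gives, locally uniformly in $\mathbf K$,

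$$P\Big(\sum_i\sigma_i=0\Big)\ge e^{-O(L^2)},\qquad\Psi=\Psi^*+O(L^2).\tag{22}$$

**Derivation of (ii).** We show that, for small $\delta>0$, $|\Xi(\delta)|$ is of order $N$ while $\Delta_a^2=O(N)$ on $[0,\delta]^2$.

*The free-energy difference.* We use Ginibre's duplication and the Griffiths inequalities, by which correlations in a ferromagnet are nonnegative and increase with the couplings [15,16]. Take independent samples $\sigma,\sigma'$ from $P$ and put $\omega_i=\sigma_i\sigma_i'$. For a bond $b$, let $\sigma_b$ and $\omega_b$ be the products over its ends. Given $\omega$, the spins $\sigma$ form a ferromagnet with couplings $K_a(1+\omega_b)$. Hence

$$\mathrm{Cov}_P(\sigma_b,\sigma_{b'})=\mathrm E_P\big[(1-\omega_{b'})\,\mathrm E_P(\sigma_b\sigma_{b'}\,|\,\omega)\big]\ge0.$$

Choose nonparallel vectors $v_1,v_2$ from the two shells, and let $b=\{x,x+v_1\}$ and $b'=\{x,x+v_2\}$. For $K_a\le1$, with probability at least $c$ we have $\omega_x=-1$ and $\omega=+1$ at the other three corners of the parallelogram. On that event, keeping only its other two bonds gives

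$$\mathrm E_P(\sigma_b\sigma_{b'}\,|\,\omega)\ge\tanh2K_1\,\tanh2K_2 .$$

Summing over $x$ yields $\partial_1\partial_2\Psi^*\ge cN\tanh2K_1\tanh2K_2$. By Eq. (22), $|\Xi(\delta)|\ge c_\delta N$ for large $L$.

*The variances.* Consider the reversible Markov chain that exchanges any given pair of unlike atoms, at any distance, with probability

$$N^{-2}e^{\mathbf K\cdot(\mathbf S_{\rm new}-\mathbf S_{\rm old})/2},$$

and otherwise stays put. These probabilities lie between $N^{-2}e^{-\alpha}$ and $N^{-2}e^{\alpha}$, where $\alpha=2z\delta$. Measure the distance between configurations by the number of exchanges separating them. Couple two configurations that differ only at sites $x,y$ as follows.

- Exchanges involving neither site are made jointly as far as possible. Their probabilities differ for at most $zN$ pairs, by at most $2N^{-2}\sinh\alpha$ each. An unmatched move raises the distance by at most one.
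- The $N-2$ exchanges involving exactly one of $x,y$ are paired so that the copies merge. An unmatched move leaves the distance equal to one.
- The exchange of $x$ with $y$ is made in only one copy at a time, and merges the copies.

For small $\delta$, the expected distance after one step is at most

$$1+N^{-1}\big[2z\sinh\alpha-(1-2/N)e^{-\alpha}\big]\le1-\frac1{2N}.$$

Such a contraction for adjacent states implies a spectral gap of at least $1/(2N)$ (Ref. [17], Theorems 13.1 and 14.6). One exchange changes $S_a$ by at most $4z$. The Poincaré inequality therefore gives $\Delta_a^2\le16z^2N$.

Take also $\delta\le\Lambda$. Equations (14) and (15) now imply

$$16\sqrt6\,z^2N\int_{[0,\delta]^2}\sqrt D\,d^2K\ge c_\delta N-O(\sqrt N),$$

which proves (ii). ∎

**Derivation of (iii).** At low temperature, the dominant fluctuations are isolated reversed spins, which change both SDFs in a fixed ratio. We turn this into an entropy estimate.

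Let $b_a=(B_a-S_a)/2$ be the number of unlike bonds in shell $a$, and put $T=z_2b_1-z_1b_2$. With $H$ denoting Shannon entropy,

$$D=H(b_1)-H(T\,|\,b_2)\ge H(b_1)-H(T).\tag{23}$$

We estimate both terms on the square $\Sigma=[4\Lambda/5,\Lambda]^2$, for fixed large $\Lambda$ and $L\to\infty$.

*Upper bound on $H(T)$.* We use a Peierls argument [16], with contours defined as in Ref. [18]. Take a cube of $N$ sites with plus boundary condition, no constraint on composition, and $K_a\ge4\Lambda/5-1$.

Each component of the infinite bond graph is a Cayley graph of $\mathbb Z^3$, so cycles of bounded length generate all its cycles. Call two unlike bonds adjacent if they lie on a common such cycle, and call the resulting clusters contours. A contour meets every generating cycle an even number of times. It is therefore the bond boundary of a finite set $\Omega$. This set lies in the cube, because every outside site is joined to infinity by like bonds.

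Reversing $\Omega$ erases the contour. A given contour of $k$ bonds thus occurs with probability at most $e^{-2k\min(K_1,K_2)}$. At most $C^k$ contours of $k$ bonds contain a given bond.

If $\Omega$ is a single site, its contour contributes zero to $T$. Otherwise $\Omega$ contains two sites, and these lie on different lattice lines for all but at most two of the $z/2$ bond directions. Each line meeting $\Omega$ supplies at least two boundary bonds, so $k\ge2z-4\ge5z/3$. Summing over such contours gives

$$|\mathrm ET|\le CNe^{-8z\Lambda/3}$$

in the cube.

Put $\partial_*=z_2\partial_1-z_1\partial_2$. This derivative of the log-partition function is $-2\,\mathrm ET$, and the second derivative is $4\,\mathrm{Var}\,T$. The limiting free energy does not depend on the boundary condition [16] or, by Eq. (22), on the constraint. Hence $\lim\Psi/N$ has Lipschitz constant at most $Ce^{-8z\Lambda/3}$ in this direction on a neighborhood of $\Sigma$.

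Convexity bounds derivatives by difference quotients. In the periodic equiatomic cell we therefore have $|\partial_*\Psi|\le CNe^{-8z\Lambda/3}$ on $\Sigma$ for large $L$. Integrating $\partial_*^2\Psi$ over $\Sigma$ and applying Markov's inequality, we find $\mathrm{Var}\,T\le CNe^{-8z\Lambda/3}$ on at least half of $\Sigma$.

An integer variable satisfies $H\le\frac12\ln[2\pi e(\mathrm{Var}+\frac1{12})]$ [11]. On that half of $\Sigma$, for large $L$,

$$H(T)\le\tfrac12\ln N-\tfrac43z\Lambda+C.\tag{24}$$

*Lower bound on $H(b_1)$.* We condition on the spins outside a sparse set, a device familiar from local limit theorems [19]. By Eq. (22), events whose $P$-probability is exponentially small in $N$ remain so at equiatomic composition.

Fix a maximal set $I$ of mutually unbonded sites. Let $I_\pm\subset I$ consist of the sites all of whose neighbors have spin $\pm1$. Put $N_\pm=|I_\pm|$, and let $k_\pm$ count the spins $\mp1$ in $I_\pm$.

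With $\theta=1/[4(z+1)]$ we have $P(b_1+b_2>\theta N)\le2^Ne^{-8\Lambda\theta N/5}$, which is exponentially small. Outside this event, at most $\theta N$ sites of $I$ touch an unlike bond. Together with their neighbors they cover at most $N/4$ sites. By maximality of $I$, every other site equals or neighbors a site of $I$ that touches no unlike bond. At equiatomic composition this forces $N_\pm\ge\theta N$.

Under $P$, given the spins outside $I$, the $k_\pm$ are independent binomial variables with $N_\pm$ trials and success probability

$$p=\big[1+e^{2(z_1K_1+z_2K_2)}\big]^{-1},\qquad\tfrac12e^{-2z\Lambda}\le p\le\tfrac14 .$$

Put $y=\theta pN/2$. Call a configuration typical if the four numbers $k_\pm$ and $N_\pm-k_\pm$ are all at least $y$. By Chernoff's bound, equiatomic configurations are typical with probability at least $1-e^{-c_\Lambda N}$, uniformly on $\Sigma$.

Now condition the equiatomic ensemble on the spins outside $I$ and then on those in $I\setminus(I_+\cup I_-)$. The composition fixes $k_+-k_-$, and $b_1$ equals a constant plus $2z_1k_+$. The conditional law of $k_+$ is

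$$\pi(k_+)\propto\binom{N_+}{k_+}\binom{N_-}{k_-}\Big(\frac p{1-p}\Big)^{k_++k_-}.$$

For $y\ge4$, the second difference of $\ln\pi$ is at least $-8/y$ within distance $\sqrt y$ of a typical value. Hence

$$\pi(k_++i)+\pi(k_+-i)\ge2e^{-4}\,\pi(k_+)\qquad(1\le i\le\sqrt y).$$

Summing over $i$ gives $\pi(k_+)\le C/\sqrt y$ for typical configurations. Conditioning reduces entropy, so for large $L$,

$$H(b_1)\ge\mathrm E[-\ln\pi(k_+)]\ge\tfrac12\ln N-z\Lambda-C.\tag{25}$$

Equations (23)–(25) give $D\ge z\Lambda/3-C$ on half of $\Sigma$, which is a fraction $1/200$ of $W$. This proves Eq. (21). ∎

## III. Conclusions

We have proved a quantitative form of the connection, first observed numerically by Yuge and Nishihara, between non-local canonical nonlinearity and ground-state geometry. For any two SDFs, the susceptibility-weighted average of $(D^{\rm ns}_{\rm KL})^{1/2}$ is bounded on both sides by a normalized Hausdorff-type distance, up to explicit errors. The asymptotic slopes are optimal, and the exact limiting slope is fixed by the CDOS on the oblique edges of the configurational polyhedron.

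The weight is needed for a law that survives the thermodynamic limit. On equiatomic fcc the unweighted average stays positive for every two pair correlations, even when the polyhedron is a rectangle.

The sharp two-sided form becomes informative only for wide windows. For $\Lambda$ of order one, the usable statement is the lower bound with slope $1/\sqrt6$. A two-sided law for three or more SDFs remains open.
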